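\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\var}{\operatorname{Var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{On a short proof of Bradley's theorem on reversible
Markov chains with nearly exponential mixing rates}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix any rate of decay that is slower than exponential. Bradley proved that
some strictly stationary, countable-state, reversible Markov chain with
finite second moments is absolutely regular at that rate and yet violates
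the central limit theorem. Its partial sums dissipate completely on the
scale $n^{1/2}$, and along a subsequence they have a compound Poisson limit
law. This note gives a short, elementary proof of the full statement. In
place of an infinite superposition of independent chains, it uses one chain
that at each step either stays where it is or draws a new state from a fixed
law. A coupling bounds the mixing rate, and a first moment estimate reduces
both limit assertions to sums of independent, identically distributed random
variables.
\end{abstract}

\noindent\textbf{Keywords:} reversible Markov chain; absolute regularity;
central limit theorem; coupling; regeneration
\smallskip

\noindent\textbf{AMS 2020 Mathematics Subject Classifications:}
60J10, 60G10, 60F05

\section{Introduction}
\label{sc1}

The Markov chains constructed below are strictly stationary sequences
$X:=(X_k,\,k\in\Z)$ with values in a countable subset of $\R$. We write
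$S_n:=X_1+\dots+X_n$ for their partial sums, and CLT for ``central limit
theorem''.

By the work of Roberts and Rosenthal \cite{RR} and Roberts and Tweedie
\cite{RT}, a reversible Markov chain that is absolutely regular at an
exponential rate obeys the CLT for every centered, square-integrable
function. One may ask whether some slower rate would still be enough.
Bradley [\cite{B24}, Theorem 3.3] gave a counterexample for every slower
rate, with precise information on how the CLT fails. The purpose of this
note is to give a simpler proof of his theorem, which is restated as
Theorem \ref{thm3.3}.

The proof in \cite{B24} adds up infinitely many independent 3-state chains.
Their parameters come from a recursion involving tangent lines to a convex
minorant of the logarithm of the given rate. The sum must then be shown to
be Markovian. Its partial sums are treated by a CLT for mixing sequences
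and by a detailed analysis of excursions.

Here the chain is given directly by its transition probabilities, and
reversibility takes one line to check. Two observations do the rest. First,
the mean holding times can be fixed in advance, without reference to the
given rate. One then meets that rate just by making the nonzero states rare
enough, and compensates by making them large. Second, both limit assertions
tolerate an error of order $n^{1/2}$ in $S_n$. To that accuracy, the
inequalities of Chebyshev and Markov suffice to replace $S_n$ by a sum of a
nonrandom number of independent, identically distributed (i.i.d.) terms.

Section \ref{sc2} recalls the mixing conditions and discusses earlier work,
and Section \ref{sc3} states the theorem. Section \ref{sc4} introduces the
chains and proves two lemmas about them. Section \ref{sc5} proves a
classical fact about i.i.d.\ sums, and Section \ref{sc6} proves the theorem.
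No result of \cite{B24} is used.

\section{Mixing conditions and Markov chains}
\label{sc2}

\begin{notations}
\label{nt2.1}
(A) Put $\N:=\{1,2,\dots\}$. For $q\in(0,1]$, an $\N$-valued random variable
$\tau$ is ``geometric with parameter $q$'' if $P(\tau>k)=(1-q)^k$ for all
$k\in\N$. In that case
\begin{equation}
\label{eq:geom}
E\tau=1/q \qquad\text{and}\qquad 1/q^2\le E(\tau^2)\le 2/q^2 .
\end{equation}
A sequence $(D_n)$ of random variables is ``tight'' if
$\sup_n P(|D_n|>a)\to0$ as $a\to\infty$.
\smallskip

(B) For a strictly stationary sequence $X$ and $n\in\N$, the coefficients of
strong mixing and of absolute regularity are
\begin{align*}
\alpha_X(n)&:=\sup\,|P(A\cap B)-P(A)P(B)|,\\
\beta_X(n)&:=\sup\,\frac12\sum_{i,j}|P(A_i\cap B_j)-P(A_i)P(B_j)| .
\end{align*}
The events $A$ and the finite partitions $\{A_i\}$ are taken from
$\sigma(X_k,\,k\le0)$, and the events $B$ and the finite partitions
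$\{B_j\}$ from $\sigma(X_k,\,k\ge n)$. The partitions $\{A,A^c\}$ and
$\{B,B^c\}$ show that $2\alpha_X(n)\le\beta_X(n)$.
\end{notations}

\begin{remark}
\label{rem2.2}
We need two standard facts about a strictly stationary, countable-state
Markov chain $X$ with marginal law $\pi$ and transition probabilities
$p(x,y)$.
\smallskip

(A) The chain is reversible, meaning that $(X_{-k},\,k\in\Z)$ has the same
law as $X$, if and only if $\pi(x)p(x,y)$ is symmetric in $x$ and $y$.
\smallskip

(B) For each $n\in\N$ (see [\cite{B07}, Vol.\ 1, Theorem 7.3 and
Proposition 3.21]),
\begin{equation}
\label{eq:beta}
\beta_X(n)=\frac12\sum_{x,y}\bigl|P(X_0=x,\,X_n=y)-\pi(x)\pi(y)\bigr| .
\end{equation}
\end{remark}

\begin{remark}
\label{rem2.3}
Several results lie close to Bradley's theorem.
\smallskip

(A) Without reversibility, finite second moments and an exponential mixing
rate do not imply the CLT; see Bradley \cite{B83} and H\"aggstr\"om
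\cite{H}. Reversible counterexamples with power-type rates go back to
Doukhan, Massart, and Rio \cite{DMR}. Bradley \cite{B25} has given further
reversible ones, under stronger moment assumptions.
\smallskip

(B) Cuny and Lin \cite{CL25} had identified the exponential rates as the
borderline for reversible chains before \cite{B24} appeared; see
[\cite{B25}, Remark 2.9]. In \cite{CL26} they prove that an ergodic
reversible chain with transition operator $Q$ obeys the CLT with norming
$n^{1/2}$ for all centered $L^2$ functions exactly when $I-Q$ is invertible
on those functions.
\smallskip

(C) Long holding times were recognized as an obstruction to the CLT by
Roberts \cite{Ro}. Brown, Rosenthal, and Zhou \cite{BRZ} extend his
criterion. They also show, for ergodic reversible chains, that failure of
the CLT with norming $n^{1/2}$ makes the normalized sums non-tight. The
results quoted here and in (B) do not supply the dissipation or the limit
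law in Theorem \ref{thm3.3}.
\end{remark}

\begin{remark}
\label{rem2.4}
The ingredients of our proof have the following sources.
\smallskip

(A) The mechanism behind the limit law is Bradley's \cite{B24}: rare runs of
geometric length at heights $\pm h_j$, on scales so far apart that one
height dominates at a time. The split into lower, equal, and higher levels
in Step 6 of Section \ref{sc6} also follows his.
\smallskip

(B) Transition laws of the form (\ref{eq:kernel}) are classical; they appear
in \cite{DMR} and in Rio \cite{Rio}. The closest work in method is that of
Zhao, Woodroofe, and Voln\'y [\cite{ZWV}, Section 3], who use such chains to
obtain nonstandard normal limits and stable limits. They compare $S_n$ with
an i.i.d.\ sum as in Lemma \ref{lem4.3}, using the renewal theorem and a
maximal inequality under a slow variation hypothesis. We use a cruder error
bound that needs none of these.
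\smallskip

(C) Running two chains on the same proposals and the same uniform variables,
as in Lemma \ref{lem4.2}, is a familiar device for the independence sampler;
see Liu \cite{Liu} and [\cite{DJKW}, Section 3]. Lemma \ref{lem5.1} belongs
to the classical theory of concentration functions; see Esseen \cite{E}.
\end{remark}

\section{Formulation of the main result}
\label{sc3}

\begin{remark}
\label{rem3.1}
The property called ``complete dissipation'' in \cite{B24} is
\begin{equation}
\label{eq:diss}
\lim_{n\to\infty}\ \sup_{r\in\R}P\bigl(|n^{-1/2}S_n-r|<b\bigr)=0
\quad\text{for every } b>0 .
\end{equation}
If $E(X_0^2)<\infty$ and $EX_0=0$, then
$n^{-1}\var(S_n)\ge b^2P(|n^{-1/2}S_n|\ge b)$ for all $b>0$. In that case
(\ref{eq:diss}) implies
\begin{equation}
\label{eq:var}
\lim_{n\to\infty}n^{-1}\var(S_n)=\infty .
\end{equation}
\end{remark}

\begin{notations}
\label{nt3.2}
As in \cite{B24}, $\mu_{\rm P1sL}$ is the law of $\eta_1+\dots+\eta_N$,
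where $N,\eta_1,\eta_2,\dots$ are independent, $N$ is Poisson with mean 1,
and each $\eta_k$ has the Laplace density $e^{-|x|}/2$. Each $\eta_k$ has
characteristic function $1/(1+t^2)$, so that of $\mu_{\rm P1sL}$ is
\begin{equation}
\label{eq:cf}
\exp\Bigl(\frac1{1+t^2}-1\Bigr),\qquad t\in\R .
\end{equation}
\end{notations}

\begin{theorem}[Bradley \cite{B24}]
\label{thm3.3}
Let $\zeta_1,\zeta_2,\dots$ be positive numbers such that, as $n\to\infty$,
{\rm (a)} $\zeta_n\to0$, and {\rm (b)} $e^{cn}\zeta_n\to\infty$ for each
$c>0$. Then some real, strictly stationary, countable-state, reversible
Markov chain $X:=(X_k,\,k\in\Z)$ has all of the following properties:
\begin{itemize}
\item[\rm (i)] $E(X_0^2)<\infty$ and $EX_0=0$;
\item[\rm (ii)] $\alpha_X(n)\le\beta_X(n)\le\zeta_n$ for all $n\in\N$;
\item[\rm (iii)] both {\rm (\ref{eq:diss})} and {\rm (\ref{eq:var})} are
satisfied;
\item[\rm (iv)] for some positive integers $J(1)<J(2)<\cdots$ and some
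positive numbers $b_j\to\infty$, the variables $S_{J(j)}/b_j$ converge in
distribution to $\mu_{\rm P1sL}$ as $j\to\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
\label{rem3.4}
The law $\mu_{\rm P1sL}$ has an atom of mass $e^{-1}$ at 0, so it is neither
degenerate nor normal. By (iv) and convergence of types
[\cite{Bill}, Theorem 14.2], no centering and scaling can give $S_n$ a
nondegenerate normal limit. Our chain, like Bradley's, will also be
irreducible and aperiodic.
\end{remark}

\section{The ``hold or refresh'' Markov chains}
\label{sc4}

\begin{definition}
\label{def4.1}
Let $\Gamma\subset\R$ be countable, let $\nu$ be a strictly positive
probability function on $\Gamma$, and let $\theta:\Gamma\to(0,1]$. Denote by
$(Y,\tau)$ a random pair in which $Y$ has law $\nu$ and, given $Y=x$, the
variable $\tau$ is geometric with parameter $\theta(x)$. Assume that
\[
m:=E\tau=\sum_{x\in\Gamma}\nu(x)/\theta(x)<\infty ,
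\]
and note that $m\ge1$. For $x,y\in\Gamma$, put
\begin{equation}
\label{eq:kernel}
\pi(x):=\frac{\nu(x)}{m\,\theta(x)},\qquad
p(x,y):=\bigl(1-\theta(x)\bigr)\mathbf 1_{\{x=y\}}+\theta(x)\nu(y).
\end{equation}
For $x\ne y$, the product $\pi(x)p(x,y)=\nu(x)\nu(y)/m$ is symmetric. Hence
the probability function $\pi$ is invariant for $p$, and the strictly
stationary Markov chain $X:=(X_k,\,k\in\Z)$ determined by $\pi$ and $p$ is
reversible. It is irreducible and aperiodic, since every $p(x,y)$ is
positive. We call $X$ the ``$(\nu,\theta)$-chain''.

We realize its steps after time 0 as follows. Let $U_k$ be uniform on
$(0,1)$ and let $Y_k$ have law $\nu$ ($k\in\N$), all independent of each
other and of $(X_k,\,k\le0)$. For $k\in\N$, set
\begin{equation}
\label{eq:rec}
X_k:=\begin{cases}
Y_k&\text{if } U_k\le\theta(X_{k-1}),\\
X_{k-1}&\text{otherwise.}
\end{cases}
\end{equation}
In the first case $k$ is called a ``refresh time'', even if $Y_k=X_{k-1}$.
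\end{definition}

\begin{lemma}
\label{lem4.2}
For every $n\in\N$, the $(\nu,\theta)$-chain satisfies
\[
\beta_X(n)\le(n+2)\sum_{x\in\Gamma}\frac{\nu(x)}{\theta(x)}
\bigl(1-\theta(x)\bigr)^n .
\]
\end{lemma}

\noindent{\bf Proof.}
Let $X_0'$ have law $\pi$ and be independent of all the variables above.
Define $X_1',X_2',\dots$ from $X_0'$ by (\ref{eq:rec}), with the same $U_k$
and $Y_k$. Then $X_n'$ has law $\pi$ and is independent of $X_0$. By
(\ref{eq:beta}), $\beta_X(n)$ is the total variation distance between the
laws of $(X_0,X_n)$ and $(X_0,X_n')$. Thus $\beta_X(n)\le P(X_n\ne X_n')$.

From time 0 to time $n$, both chains take their values in the list
$X_0,X_0',Y_1,\dots,Y_n$. Let $\Theta$ be the least value of $\theta$ on
this list; it is independent of $(U_1,\dots,U_n)$. If $U_k\le\Theta$ for
some $k\le n$, then both chains move to $Y_k$ at time $k$, and they agree
from then on. Therefore
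\[
P(X_n\ne X_n')\le E\bigl[(1-\Theta)^n\bigr]
\le\sum_{x\in\Gamma}\bigl(2\pi(x)+n\nu(x)\bigr)\bigl(1-\theta(x)\bigr)^n ,
\]
where the last step bounds a maximum over the list by a sum. Both $\pi(x)$
and $\nu(x)$ are at most $\nu(x)/\theta(x)$, and the lemma follows. \qed

\begin{lemma}
\label{lem4.3}
Suppose that $E(\tau^2)<\infty$ and $E|X_0|<\infty$ in Definition
\ref{def4.1}. Then on the same probability space there are i.i.d.\ random
variables $W_1,W_2,\dots$, distributed as $Y\tau$, whose sums
$T_\ell:=W_1+\dots+W_\ell$ (with $T_0:=0$) make the sequence
\[
D_n:=n^{-1/2}\bigl(S_n-T_{\lfloor n/m\rfloor}\bigr),\qquad n\in\N,
\]
tight.
\end{lemma}

\noindent{\bf Proof.}
Let $1\le R_0<R_1<\cdots$ be the refresh times; they are almost surely
finite because $\theta>0$. The refresh times up to $k$, and the states at
times $0,\dots,k-1$, are determined by $X_0$, $U_1,\dots,U_k$, and
$Y_1,\dots,Y_{k-1}$. These variables are independent of
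$(Y_k,U_{k+1},U_{k+2},\dots)$. Conditioning on $R_{i-1}=k$ therefore shows
that the pair $(X_{R_{i-1}},\,R_i-R_{i-1})$ has the law of $(Y,\tau)$ and is
independent of the preceding pairs. For $i\in\N$, put
$W_i:=X_{R_{i-1}}\cdot(R_i-R_{i-1})$. The chain is constant between refresh
times, so
\[
T_\ell=\sum_{R_0\le k<R_\ell}X_k .
\]

Take $\ell:=\lfloor n/m\rfloor$. The mean of $R_\ell-R_0$ is $m\ell$, which
is within $m$ of $n$, and its variance is at most $nE(\tau^2)$. Given
$\varepsilon>0$, Chebyshev's inequality and the finiteness of $R_0$ thus
provide a number $K\ge1$ such that for every $n$ the event
\[
A_n:=\bigl\{R_0\le K\sqrt n\ \text{ and }\ |R_\ell-n|\le K\sqrt n\bigr\}
\]
has probability at least $1-\varepsilon$. On $A_n$, every integer that lies
in exactly one of the intervals $[1,n]$ and $[R_0,R_\ell)$ belongs to the
nonrandom set
\[
H_n:=\bigl\{k\in\N:\ k\le K\sqrt n\ \text{ or }\ |k-n|\le K\sqrt n\bigr\},
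\]
and hence $|S_n-T_\ell|\le\sum_{k\in H_n}|X_k|$. The set $H_n$ has at most
$4K\sqrt n$ elements. By stationarity and Markov's inequality,
\[
P(|D_n|>a)\le\varepsilon+4K\,E|X_0|/a
\qquad\text{for all } n\in\N \text{ and } a>0 .
\]
Letting $a\to\infty$ and then $\varepsilon\to0$ proves tightness. \qed

\section{A preliminary on independent sums}
\label{sc5}

\begin{lemma}
\label{lem5.1}
Let $W_1,W_2,\dots$ be i.i.d.\ and symmetric, with $E(W_1^2)=\infty$, and
put $T_\ell:=W_1+\dots+W_\ell$. Then for every $c>0$,
\[
\lim_{\ell\to\infty}\ \sup_{r\in\R}P\bigl(|T_\ell-r|<c\sqrt\ell\,\bigr)=0 .
\]
\end{lemma}

\noindent{\bf Proof.}
The characteristic function of $W_1$ is $\varphi(t)=E\cos(tW_1)$. For
$t\ne0$, Fatou's lemma gives
\[
\liminf_{\ell\to\infty}\,\ell\bigl[1-\varphi(t/\sqrt\ell\,)\bigr]
\ge t^2E(W_1^2)/2=\infty .
\]
Since $\varphi(t/\sqrt\ell\,)>0$ for large $\ell$, the inequality
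$x\le e^{-(1-x)}$ yields $\varphi(t/\sqrt\ell\,)^\ell\to0$. Now let $Z$ be
standard normal and independent of the $W_k$. Using $e^{-x^2/2}=Ee^{ixZ}$,
and then conditioning on $Z$, we get
\begin{align*}
e^{-1/2}P\bigl(|T_\ell-r|<c\sqrt\ell\,\bigr)
&\le E\exp\Bigl(-\frac{(T_\ell-r)^2}{2c^2\ell}\Bigr)\\
&=E\exp\Bigl(\frac{iZ(T_\ell-r)}{c\sqrt\ell}\Bigr)
\le E\Bigl[\,\Bigl|\varphi\Bigl(\frac{Z}{c\sqrt\ell}\Bigr)\Bigr|^\ell\,\Bigr].
\end{align*}
The last term does not depend on $r$, and it tends to 0 by bounded
convergence. \qed

\section{Proof of Theorem \ref{thm3.3}}
\label{sc6}

There are six steps. The first two define the chain, and the other four
verify (i)--(iv) in turn.
\medskip

{\bf Step 1. The parameters.}
For $j\ge2$, put
\[
\theta_j:=\frac1{(j!)^2}\qquad\text{and}\qquad
C_j:=\sup_{n\in\N}\frac{(n+2)(1-\theta_j)^n}{\zeta_n}.
\]
Assumption (b), with $c=\theta_j/2$, shows that $C_j<\infty$. Let $M_1:=1$,
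and choose integers $M_2,M_3,\dots$ such that
\begin{equation}
\label{eq:M}
M_j\ge j^5M_{j-1}\qquad\text{and}\qquad M_j\ge2^jC_j/\theta_j .
\end{equation}
In particular $M_j\ge(j!)^5$. Finally, put
\begin{equation}
\label{eq:bh}
b_j:=(j!\,M_j)^{1/2}\quad(j\ge1)\qquad\text{and}\qquad
h_j:=\theta_jb_j\quad(j\ge2).
\end{equation}
Then $b_j\to\infty$. By (\ref{eq:M}), the numbers $h_j^2=M_j/(j!)^3$ are
strictly increasing, so the $h_j$ are distinct.
\medskip

{\bf Step 2. The construction.}
On $\Gamma:=\{0,\pm h_2,\pm h_3,\dots\}$, define
\[
\nu(\pm h_j):=\frac1{2M_j},\qquad
\nu(0):=1-\sum_{j\ge2}\frac1{M_j},\qquad
\theta(\pm h_j):=\theta_j,\qquad \theta(0):=1 .
\]
Here $\nu(0)>0$, because $\sum_{j\ge2}1/j!<1$. By (\ref{eq:geom}),
\[
E(\tau^2)\le1+\sum_{j\ge2}\frac2{M_j\theta_j^2}
\le1+\sum_{j\ge2}\frac2{j!}<\infty ,
\]
and hence also $m<\infty$. Let $X$ be the $(\nu,\theta)$-chain. By
Definition \ref{def4.1}, it is a real, strictly stationary, countable-state,
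reversible Markov chain.
\medskip

{\bf Step 3. Proof of statement (i).}
By (\ref{eq:kernel}) and (\ref{eq:bh}),
\[
E(X_0^2)=\frac1m\sum_{j\ge2}\frac{h_j^2}{M_j\theta_j}
=\frac1m\sum_{j\ge2}\frac1{j!}<\infty .
\]
Since $\pi$ is symmetric, $EX_0=0$.
\medskip

{\bf Step 4. Proof of statement (ii).}
The state 0 contributes nothing to the sum in Lemma \ref{lem4.2}, because
$\theta(0)=1$. By that lemma and (\ref{eq:M}), for every $n\in\N$,
\[
\alpha_X(n)\le\beta_X(n)
\le\sum_{j\ge2}\frac{(n+2)(1-\theta_j)^n}{M_j\theta_j}
\le\zeta_n\sum_{j\ge2}\frac{C_j}{M_j\theta_j}\le\zeta_n .
\]

{\bf Step 5. Proof of statement (iii).}
By Steps 2 and 3, Lemma \ref{lem4.3} applies. From now on $W_k$, $T_\ell$,
and $D_n$ are as in that lemma, and $\tau_j$ denotes a geometric variable
with parameter $\theta_j$. The variable $W_1$ is symmetric, and by
(\ref{eq:geom}) and (\ref{eq:bh}),
\[
E(W_1^2)=\sum_{j\ge2}\frac{h_j^2E(\tau_j^2)}{M_j}\ge\sum_{j\ge2}j!=\infty .
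\]
For $n\ge m$, the integer $\ell:=\lfloor n/m\rfloor$ satisfies $n\le2m\ell$.
So for $a,b>0$ and $r\in\R$,
\[
P\bigl(|n^{-1/2}S_n-r|<b\bigr)\le P(|D_n|>a)
+P\bigl(|T_\ell-r\sqrt n\,|<(a+b)\sqrt{2m\ell}\,\bigr).
\]
As $n\to\infty$, the last term tends to 0 uniformly in $r$, by
Lemma \ref{lem5.1}. Letting $a\to\infty$ afterwards and using tightness
gives (\ref{eq:diss}). Remark \ref{rem3.1} then gives (\ref{eq:var}).
\medskip

{\bf Step 6. Proof of statement (iv).}
Put $J(j):=\lceil mM_j\rceil$. Since $m\ge1$, we have
$\lfloor J(j)/m\rfloor=M_j$; in particular the $J(j)$ are strictly
increasing. Also $J(j)/b_j^2\le(m+1)/j!\to0$, so by tightness
\[
\frac{S_{J(j)}-T_{M_j}}{b_j}=\frac{\sqrt{J(j)}}{b_j}\,D_{J(j)}\to0
\quad\text{in probability.}
\]
By Slutsky's theorem, it remains to show that $T_{M_j}/b_j$ converges in
distribution to $\mu_{\rm P1sL}$.

Let $\varphi$ be the characteristic function of $W_1$, and fix $t\in\R$. For
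$j\ge2$,
\begin{equation}
\label{eq:sum}
M_j\bigl[1-\varphi(t/b_j)\bigr]
=\sum_{u\ge2}\frac{M_j}{M_u}\,
E\Bigl[1-\cos\frac{t\,h_u\tau_u}{b_j}\Bigr].
\end{equation}
All terms of this sum are nonnegative. We divide them into three groups.
\smallskip

{\it The terms with $u<j$.} We have $1-\cos x\le x^2/2$, and
$h_u^2E(\tau_u^2)\le2b_u^2$ by (\ref{eq:geom}). So these terms add up to at
most
\[
t^2\sum_{u=2}^{j-1}\frac{M_jb_u^2}{M_ub_j^2}
=t^2\sum_{u=2}^{j-1}\frac{u!}{j!}\le\frac{2t^2}{j}.
\]

{\it The terms with $u>j$.} By (\ref{eq:M}), these add up to at most
\[
2\sum_{u>j}\frac{M_j}{M_u}\le2\sum_{u>j}(j+1)^{j-u}=\frac2j .
\]

{\it The term with $u=j$.} This term equals $1-E\cos(t\theta_j\tau_j)$. For
$x\ge0$ we have
$P(\theta_j\tau_j>x)=(1-\theta_j)^{\lfloor x/\theta_j\rfloor}\to e^{-x}$ as
$j\to\infty$. Hence
\[
E\cos(t\theta_j\tau_j)\to\int_0^\infty e^{-x}\cos(tx)\,dx=\frac1{1+t^2}.
\]

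Thus (\ref{eq:sum}) converges to $1-1/(1+t^2)$. Since $M_j\to\infty$,
\[
E\exp\bigl(itT_{M_j}/b_j\bigr)=\varphi(t/b_j)^{M_j}
\to\exp\Bigl(\frac1{1+t^2}-1\Bigr).
\]
By (\ref{eq:cf}) and the continuity theorem [\cite{Bill}, Theorem 26.3],
$T_{M_j}/b_j$ converges in distribution to $\mu_{\rm P1sL}$. This proves
(iv), and with it Theorem \ref{thm3.3}. \qed

\end{document}
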